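\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\widetilde{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\B}{\mathrm{B}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Niveau projectors and the Lefschetz standard conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vial refined the Chow--K\"unneth decomposition of a smooth projective variety $X$ according to the niveau filtration. Besides nilpotence, his construction requires a condition $(\star)$, which consists of the Lefschetz standard conjecture for $X$ and, from dimension $6$ on, of further hypotheses. We construct, with no standard conjecture at all, a decomposition with the same factorization and vanishing properties, which is Vial's when $(\star)$ holds. If $X$ satisfies the Lefschetz standard conjecture, each step of the resulting filtration agrees with the niveau filtration modulo the next step of the coniveau filtration. We also prove, in every dimension, that a variety whose niveau and coniveau filtrations coincide satisfies the Lefschetz standard conjecture. Finally, we determine what it takes to remove the remaining error term: the niveau projectors are algebraic on all complex varieties of dimension at most $d$ that satisfy the Lefschetz standard conjecture if and only if that conjecture holds for all complex varieties of dimension at most $d-3$.

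\noindent {\it 2020 Mathematics Subject Classification 14C15, 14C25, 14C30}
\end{abstract}

\section*{Introduction}

A smooth projective complex variety with small Chow groups has its homology supported in small dimension; this is the lesson of the decomposition of the diagonal of Bloch and Srinivas \cite{BS}. To argue in the other direction one needs algebraic projectors onto the relevant pieces of homology, and one needs them to factor through varieties of the right dimension.

Vial \cite[Theorems 1 and 2]{Vial} constructed such projectors for the niveau filtration $\N$, lifted them to rational equivalence under a nilpotence hypothesis, and described their action on Chow groups. His condition $(\star)$, recalled below, asks that $X$ satisfy the Lefschetz standard conjecture $\B$. It also asks, at each step of the filtration, either for several cases of $\B$ on an auxiliary variety or for an equality between $\N$ and the coniveau filtration $N$. The second requirement is automatic in dimension at most $5$. Laterveer, Nagel and Peters \cite[\S\S3--4]{LNP} avoided it by passing to a filtration $\widehat N\subseteq\N$, defined by allowing only correspondences whose adjoint for the polarizations is algebraic. They still assume $\B$ for $X$, and they obtain $\widehat N=\N$ from $\B$ for all varieties. The conjecture for auxiliary varieties also remains a hypothesis in the recent \cite[Theorem 1.2]{BV}.

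In the first section we drop $(\star)$ altogether. Theorem \ref{T1} decomposes the homological motive of an arbitrary $X$ into summands $h_{i,j}(X)$ which, twisted $j$ times, come from varieties of dimension $i-2j$. Theorem \ref{T2} describes their Chow groups assuming nilpotence only. Property $\B$ for $X$ is what identifies the index $i$ with the homological degree. When it holds we obtain a filtration $S$ on $H_i(X)$, and we prove
\[
\widehat N^j\subseteq S^j\subseteq \N^j\subseteq S^j+N^{j+1}.
\]
The last inclusion, which requires nothing of the auxiliary varieties, gives back Vial's theorems under a hypothesis weaker than $(\star)$; see Theorem \ref{T3}. That theorem also shows that the equality $N=\N$ on $X$ implies $\B$ for $X$. This equality is the conjecture of Friedlander and Mazur \cite{FM}. The implication was known when $\B$ is granted in lower dimension (\cite[\S2]{Beilinson}, \cite[Proposition 1.1]{Vial}), and hence for threefolds \cite{CaoHu}. Cao and Hu \cite{CaoHu} record as open, in dimension at least $4$, whether the two conjectures are equivalent for a given variety.

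The second section contains applications. In particular, the filtration $S$ gives conditions for Chow groups to be small which are both necessary and sufficient.

One would like to have $S=\N$, that is, Vial's first theorem as it stands, for every $X$ that satisfies $\B$. We do not prove this. We show in the third section that it is \emph{equivalent} to the Lefschetz standard conjecture for all varieties, with an exact shift of three in the dimension (Theorem \ref{T4}). Thus raising Vial's bound from $5$ to $6$ is the same problem as proving $\B$ for all threefolds. The other half of the question of Cao and Hu is likewise equivalent to $\B$ in one dimension less.

Some of our tools are borrowed. Sorting simple motives by effectivity is due to Kahn, Murre and Pedrini \cite[\S7.7]{KMP}; see also \cite{Kahn}. When $X$ satisfies $\B$ our $h_{i,j}(X)$ are their summands, which Vial compared with his own under $(\star)$. Forms of the elementary Lemma \ref{factor} occur in \cite{Bondarko} and \cite[Proposition 5.4]{Vishik}. Composing a correspondence with its transpose and invoking the Hodge--Riemann relations is the method of \cite{Voisin1}, \cite{Charles} and \cite{Vial}. Spreading out cycles over the fibred square of a universal hypersurface is a technique of Voisin \cite{Voisin2}.

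\paragraph{Notations.} Varieties are smooth and projective over a subfield $k$ of $\C$, and need not be connected. The variety $X$ has pure dimension $d$. Chow groups and Betti homology have rational coefficients, and $L$ denotes intersection with a hyperplane. Motives are covariant, $\one$ is the unit, and $M(1)$ is the product of $M$ with the Lefschetz motive. Thus, for $Y$ of pure dimension $n$,
\[
\Hom\big(h(Y)(a),h(Y')(b)\big)=\CH_{n+a-b}(Y\times Y'),\qquad h(Y)^\vee=h(Y)(-n),
\]
and $\CH_l(M)=\Hom(\one(l),M)$, $H_i(M(a))=H_{i-2a}(M)$. Except in \S\ref{proof2}, motives are taken modulo homological equivalence.

\section{Splitting the niveau filtration}

\subsection*{Statement of the results}

A motive $M$ is \emph{$a$-effective} if it is a direct summand of some $h(Y)(a)$. It is \emph{$b$-coeffective} if it is a direct summand of some $h(Y)^\vee(b)$. These properties persist when $a$ decreases or $b$ increases. If $\dim Y\le n$, then $h(Y)(a)$ is $a$-effective and $(a+n)$-coeffective. Put
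\begin{align*}
\N^jH_i(M)&=\sum\im\big(H_i(P)\to H_i(M)\big),\qquad P\ \ j\text{-effective},\\
N^jH_i(M)&=\sum\im\big(H_i(P)\to H_i(M)\big),\qquad P\ \ (i-j)\text{-coeffective},
\end{align*}
the sums being over all morphisms $P\to M$. For $M=h(X)$ these are the niveau and coniveau filtrations of \cite{Vial}. They vanish for $j>i/2$. For $0\le j\le i/2$, the weak Lefschetz theorem provides a variety $Z$ of pure dimension $i-2j$ and a correspondence $\Gamma:h(Z)(j)\to h(X)$ with $\Gamma_*H_{i-2j}(Z)=\N^jH_i(X)$; see \cite[\S1.1]{Vial}. We call $(Z,\Gamma)$ a \emph{parametrization} of $\N^jH_i(X)$. Its existence shows that $\N\subseteq N$.

For $l\le d$, property $\B_l$ says that the inverse of $L^{d-l}:H_{2d-l}(X)\to H_l(X)$ is algebraic, and $\B$ is the conjunction of the $\B_l$. Properties $\B_0$ and $\B_1$ always hold. We use the polarization defined by $L$ to view the graded pieces of our filtrations as subspaces of $H_i(X)$. A variety $X$ satisfying $\B$ is said to \emph{have niveau projectors} if, for all $i$ and $j$, the orthogonal projector of $H_*(X)$ onto $\Gr^j_{\N}H_i(X)$ is induced by a cycle which factors through $h(Z)(j)$ for some $Z$ of dimension $i-2j$. Vial's first theorem provides such projectors under the following condition.
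\begin{itemize}
\item[$(\star)$] Property $\B$ holds for $X$. Moreover, whenever $i\le d$ and $j\ge1$, either $\N^jH_i(X)$ has a parametrization by a variety satisfying $\B_l$ for every $l\le i-2j-2$, or $N^{j+1}H_i(X)=\N^{j+1}H_i(X)$.
\end{itemize}

We say that a motive is \emph{of type $(i,j)$} if it is a direct summand of $h(Z)(j)$ for some $Z$ of pure dimension $i-2j$, and none of its non-zero direct summands is $(j+1)$-effective or $(i-j-1)$-coeffective.

\begin{maintheorem}\label{T1}
Let $X$ be any smooth projective variety.
\begin{enumerate}
\item There is a decomposition of homological motives
\[
h(X)=\bigoplus_{0\le j\le i-j\le d}h_{i,j}(X)
\]
with $h_{i,j}(X)$ of type $(i,j)$, unique up to an automorphism of $h(X)$. In particular the projector $\pi_{i,j}$ onto $h_{i,j}(X)$ can be written $f\circ g$ with $g\in\CH_{d-j}(X\times Z_{i,j})$, $f\in\CH_{i-j}(Z_{i,j}\times X)$ and $\dim Z_{i,j}=i-2j$.
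\item If $X$ satisfies $\B$, the decomposition is unique and $\pi_{i,j}$ is the orthogonal projector onto a subspace of $H_i(X)$. The filtration $S^jH_i(X):=\bigoplus_{j'\ge j}H_i(h_{i,j'}(X))$ satisfies
\[
\N^jH_i(X)=S^jH_i(X)+\big(\N^jH_i(X)\cap N^{j+1}H_i(X)\big).
\]
\end{enumerate}
\end{maintheorem}

To pass to Chow groups we use the following weak form of Vial's condition $(\star\star)$.
\begin{itemize}
\item[(nil)] Every homologically trivial element of the ring $\CH_d(X\times X)$ is nilpotent.
\end{itemize}
It holds if $X$ is finite-dimensional in the sense of Kimura \cite[Proposition 7.5]{Kimura}. Let $\CH_l(X)_{\mathrm{inc}}$ be the group of cycles incidence equivalent to zero. These are the algebraically trivial $\alpha$ such that $\Gamma_*\alpha=0$ in $\CH^1(Y)$ for all $Y$ and all $\Gamma\in\CH^{l+1}(X\times Y)$.

\begin{maintheorem}\label{T2}
Suppose that $X$ satisfies \textup{(nil)}. Then the $\pi_{i,j}$ lift to mutually orthogonal idempotents $\Pi_{i,j}\in\CH_d(X\times X)$ whose sum is the diagonal. Every such lifting has the following properties.
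\begin{enumerate}
\item $\Pi_{i,j}$ kills $\CH_l(X)$ unless $j\le l\le i-j$.
\item $\Pi_{i,j}$ kills $\CH_l(X)$ if $l=i-j$ and $i<2l$.
\item $\Pi_{i,j}$ kills $\CH_l(X)$ if $l=i-j-1$ and $i\le 2l$.
\item $\Pi_{i,j}=0$ if and only if $h_{i,j}(X)=0$.
\item The kernel of $\Pi_{2l,l}$ on $\CH_l(X)$ is $\CH_l(X)_{\mathrm{num}}$.
\item If $k$ is algebraically closed, the kernel of $\Pi_{2l+1,l}$ on $\CH_l(X)_{\mathrm{alg}}$ is $\CH_l(X)_{\mathrm{inc}}$.
\item If $k=\C$ and $\Pi_{i,j}\neq0$, then $(\Pi_{i,j})_*\CH_j(X)\ne0$. Moreover $i-2j$ is the least dimension of a variety $W$ such that this group lies in $\Gamma_*\CH_0(W)$ for some $\Gamma\in\CH^{d-j}(W\times X)$.
\end{enumerate}
If $X$ also satisfies $\B$, then the condition in \textup{4} reads $\Gr^j_SH_i(X)=0$, the kernel in \textup{5} is $\CH_l(X)_{\mathrm{hom}}$, and the kernel in \textup{6} is that of the Abel--Jacobi map $\CH_l(X)_{\mathrm{alg}}\to J_l(X)\otimes\Q$.
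\end{maintheorem}

The first part of the next result shows that Theorems \ref{T1} and \ref{T2} contain those of Vial.

\begin{maintheorem}\label{T3}
\begin{enumerate}
\item Let $X$ satisfy $\B$. Then $X$ has niveau projectors if and only if $S=\N$. This is the case as soon as, for all $i\le d$ and $j\ge1$ with $i-2j\ge4$, either $\N^jH_i(X)$ has a parametrization by a variety satisfying the single property $\B_{i-2j-2}$, or $\N^j\cap N^{j+1}=\N^{j+1}$ in $H_i(X)$. In particular $(\star)$ implies $S=\N$.
\item Let $X$ be arbitrary. If $i\ge d$ and the filtrations $N$ and $\N$ agree on $H_i(X)$, then $X$ satisfies $\B_{2d-i}$. If they agree for all $i\ge d$, then $X$ satisfies $\B$ and $S=\N=N$ in every degree.
\end{enumerate}
\end{maintheorem}

Our last theorem says what it would take to delete the second term in Theorem \ref{T1}.2.

\begin{maintheorem}\label{T4}
Let $k=\C$ and $m\ge2$. The following statements are equivalent.
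\begin{itemize}
\item[\textup{(a)}] All varieties of dimension $\le m$ satisfy $\B$.
\item[\textup{(b)}] Every $X$ of dimension $\le m+3$ that satisfies $\B$ has niveau projectors.
\item[\textup{(b$'$)}] For every $X$ of dimension $d\le m+3$ that satisfies $\B$, some cycle in $\CH_d(X\times X)$ acts on $H_d(X)$ as a projector with image $\N^1H_d(X)$.
\item[\textup{(c)}] Every $X$ of dimension $\le m+1$ that satisfies $\B$ has $N=\N$.
\item[\textup{(c$'$)}] For every $X$ of dimension $d\le m+1$ that satisfies $\B$, some cycle in $\CH_d(X\times X)$ acts on $H_d(X)$ as a projector with image $N^1H_d(X)$.
\end{itemize}
\end{maintheorem}

\subsection{Preliminaries on motives}

\begin{lemma}\label{factor}
A morphism from a $b$-coeffective motive to an $a$-effective motive is zero if $a>b$. If $a\le b$, it factors through $h(Z)(a)$ for some $Z$ of pure dimension $b-a$.
\end{lemma}

\begin{proof}
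It suffices to treat an element of $\Hom(h(Y)^\vee(b),h(Y')(a))$, that is, a cycle of dimension $b-a$ on $Y\times Y'$. Taking disjoint unions, we may assume that it is the class of an integral subvariety. Let $Z$ be a resolution of that subvariety, with projections $p$ to $Y$ and $q$ to $Y'$. The cycle is $(p\times q)_*\Delta_Z$, so the morphism is
\[
h(Y)^\vee(b)\xrightarrow{\ p^*\ }h(Z)^\vee(b)=h(Z)(a)\xrightarrow{\ q_*\ }h(Y')(a).\qedhere
\]
\end{proof}

\paragraph{The category $\cB$.} We use the following facts from \cite{Kleiman}. Property $\B$ is stable under products. It implies that the K\"unneth projectors and the projectors of the Lefschetz decomposition are algebraic, and, in characteristic zero, that homological and numerical equivalence agree.

Let $\cB$ be the full subcategory of direct summands of finite sums of motives $h(Y)(a)$, with $Y$ satisfying $\B$. It is a full subcategory of the category of numerical motives, stable under direct summands. By Jannsen's theorem \cite{Jannsen} it is therefore abelian semisimple, and homology is exact and faithful on it. Its objects split according to homological degree; we write $h(Y)=\bigoplus h_i(Y)$.

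Conversely, if $\dim Y=n$ and $h(Y)\in\cB$, then $Y$ satisfies $\B$. Indeed $L^{n-l}:h_{2n-l}(Y)\to h_l(Y)(n-l)$ is a morphism of $\cB$ which is bijective on homology, so it is invertible. Through these isomorphisms, a comparison of $S$, $\N$ and $N$ in degree $i$ is equivalent to the same comparison in degree $2n-i$.

\paragraph{Non-degenerate motives.} A cycle $\Theta:\one(i)\to M\otimes M$ defines a bilinear form $q_\Theta$ on $H_i(M)^\vee$. Call $M$ \emph{non-degenerate in degree $i$} if some $q_\Theta$ is non-degenerate. This property is stable under direct sums. It passes from $M$ in degree $i$ to $M(c)$ in degree $i+2c$, and from $M$ to $M'$ if there is a morphism $M\to M'$ which is bijective on $H_i$.

\begin{lemma}\label{nondeg}
Let $Y$ have pure dimension $n$. Then $h(Y)$ is non-degenerate in every degree $i\le n$. For $n\le i\le 2n$, it is non-degenerate in degree $i$ if and only if $Y$ satisfies $\B_{2n-i}$.
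\end{lemma}

\begin{proof}
For $\Theta\in\CH_i(Y\times Y)$, the form $q_\Theta$ is non-degenerate exactly when $\Theta_*:H_{2n-i}(Y)\to H_i(Y)$ is bijective. If $i\le n$, take $\Theta=L^{n-i}$. If $i\ge n$, property $\B_{2n-i}$ provides such a $\Theta$. Conversely, given $\Theta$, the inverse of the automorphism $\Theta_*L^{i-n}$ of $H_i(Y)$ is a polynomial in that automorphism, so $(L^{i-n})^{-1}$ is algebraic.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\paragraph{The decomposition.} Homological motives form a pseudo-abelian category with finite-dimensional Hom spaces. Hence the Krull--Schmidt theorem holds, and the endomorphism algebra of an indecomposable object is local.

Let $M\ne0$ be indecomposable. Lemma \ref{factor}, applied to $\id_M$, shows that there is a largest $a=a(M)$ for which $M$ is $a$-effective, and a smallest $b=b(M)$ for which $M$ is $b$-coeffective. It also shows that $a\le b$, and that $M$ is a direct summand of $h(Z)(a)$ with $Z$ of pure dimension $b-a$. So a motive is of type $(i,j)$ exactly when all its indecomposable summands have $(a,b)=(j,i-j)$. The summands of $h(X)$ have $a\ge0$ and $b\le d$. Grouping them according to $(a,b)$ proves part 1, uniqueness being that of the Krull--Schmidt theorem.

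\paragraph{Varieties satisfying $\B$.} From now on $X$ satisfies $\B$. The polarization of $H_i(X)$ is obtained from $\langle L^{i-d}-,-\rangle$ by changing signs on the Lefschetz components. It therefore comes from a morphism $h_i(X)\to h_i(X)^\vee(i)$. A polarization is non-degenerate on every sub-Hodge structure, so every direct summand $M$ of $h_i(X)$ satisfies $M\simeq M^\vee(i)$. Consequently $M$ is $b$-coeffective if and only if it is $(i-b)$-effective. For $M$ simple this gives
\begin{equation}\label{ab}
a(M)+b(M)=i.
\end{equation}
Hence $h_i(X)=\bigoplus_jh_{i,j}(X)$. The $h_{i,j}(X)$ are sums of isotypic components of the semisimple object $h(X)$, so they are unique. For $j\ne j'$ there is no non-zero morphism from $h_{i,j}(X)$ to $h_{i,j'}(X)^\vee(i)\simeq h_{i,j'}(X)$, which proves orthogonality.

Clearly $S\subseteq\N$. From the construction and \eqref{ab} we also get the following.

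\begin{lemma}\label{maximal}
If a direct summand $M$ of $h_i(X)$ is $j$-effective or $(i-j)$-coeffective, then $H_i(M)\subseteq S^jH_i(X)$.\qed
\end{lemma}

\paragraph{Comparison with the niveau filtration.} By the Hodge--Riemann relations, the cup product of a variety $Z$ of pure dimension $n$ is non-degenerate on every sub-Hodge structure of $H^n(Z)_{\mathrm{prim}}$. It need not be so on a sub-Hodge structure of $H^n(Z)$, and it is in order to correct the signs that one usually assumes $\B$ for $Z$. We leave the signs alone and keep track of the error.

\begin{proposition}\label{key}
Let $X$ satisfy $\B$, let $Z$ be any variety of pure dimension $n=i-2j$, and let $\Gamma:h(Z)(j)\to h(X)$. There is a direct summand $M_\Gamma$ of $h_i(X)$, isomorphic to a direct summand of $h(Z)(j)$, such that
\[
\Gamma_*H_n(Z)=H_i(M_\Gamma)+\Gamma_*\big(LH_{n+2}(Z)\big).
\]
\end{proposition}

\begin{proof}
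Let $\gamma:h(Z)(j)\to h_i(X)$ be the component of $\Gamma$, and consider
\[
\varphi:\ h_i(X)^\vee(i)\xrightarrow{\ \gamma^\vee\ }h(Z)^\vee(i-j)=h(Z)(j)\xrightarrow{\ \gamma\ }h_i(X).
\]
This is a morphism of $\cB$, although $h(Z)$ need not belong to $\cB$. Let $M_\Gamma$ be its image. By semisimplicity the identity of $M_\Gamma$ factors through $\varphi$, hence through $h(Z)(j)$.

The right-hand side of the asserted equality is contained in the left-hand side. Let $K\subseteq H^i(X)$ be its annihilator, which is a sub-Hodge structure. For $\alpha\in K$, the class $\Gamma^*\alpha\in H^n(Z)$ kills $LH_{n+2}(Z)$, so it is primitive. For $\alpha,\beta\in K$ we have
\[
\int_Z\Gamma^*\alpha\cup\Gamma^*\beta=\pm\,\alpha(\varphi_*\beta)=0 .
\]
Thus $\Gamma^*K$ is a totally isotropic sub-Hodge structure of $H^n(Z)_{\mathrm{prim}}$, and so it is zero. This means that $K$ annihilates $\Gamma_*H_n(Z)$, which is the reverse inclusion.
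\end{proof}

Take for $(Z,\Gamma)$ a parametrization of $\N^jH_i(X)$. By Lemma \ref{maximal}, $H_i(M_\Gamma)\subseteq S^jH_i(X)$. The source of $\Gamma\circ L:h(Z)(j-1)\to h(X)$ is $(i-j-1)$-coeffective, so
\begin{equation}\label{error}
\Gamma_*\big(LH_{n+2}(Z)\big)\subseteq\N^jH_i(X)\cap N^{j+1}H_i(X).
\end{equation}
This proves Theorem \ref{T1}. Note that \eqref{error} does not use property $\B$.\qed

\begin{remark}
By Lemma \ref{maximal}, $S$ is the largest filtration on $H_i(X)$ that can be split by algebraic projectors of which the $j$-th factors through a $j$-effective motive. The filtration $\widehat N$ has such projectors by \cite[\S4]{LNP}, whence $\widehat N\subseteq S$.
\end{remark}

\subsection{Proof of Theorem \ref{T2}}\label{proof2}

In this paragraph motives are Chow motives.

\paragraph{Blocks, and proof of 1 and 4.} Finite decompositions of $1$ into orthogonal idempotents lift modulo a nil ideal, and a nil ideal contains no non-zero idempotent. This gives the existence of the $\Pi_{i,j}$, and point 4. For the same reason the image of $\Pi_{i,j}$ is a finite direct sum of Chow motives whose homological motives are indecomposable. We call these summands \emph{blocks} of type $(i,j)$, and write $a=j$, $b=i-j$.

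The endomorphism ring of a block $M$ is an extension of a finite-dimensional local algebra by a nil ideal. So it is a local ring, and each of its elements is invertible or nilpotent. We will use this in the following form.
\begin{itemize}
\item[$(\dagger)$] If a non-nilpotent endomorphism of a block $M$ factors through a motive $P$, then $M$ is a direct summand of $P$.
\end{itemize}
Lift to rational equivalence the two morphisms which exhibit the homological motive of $M$ as a summand of that of $h(Z)(a)$. By $(\dagger)$, $M$ is a direct summand of the Chow motive $h(Z)(a)=h(Z)^\vee(b)$, where $\dim Z=b-a$. So $\CH_l(M)$ is a direct summand of $\CH_{l-a}(Z)$, and point 1 follows.

\paragraph{Proof of 2 and 5.} Suppose that $\alpha:\one(l)\to M$ is not numerically trivial. There is $\beta:M\to\one(l)$ with $\beta\alpha=1$. By $(\dagger)$ applied to $\alpha\beta$, we get $M\simeq\one(l)$. So all $l$-cycles on a block of type other than $(2l,l)$ are numerically trivial.

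On the other hand $\CH_b(M)\subseteq\CH^0(Z)$ contains no non-zero numerically trivial cycle. If $a<b$, the two remarks give $\CH_b(M)=0$, which is point 2. The second remark for $a=b=l$, together with the first, gives point 5. Under $\B$, numerical and homological equivalence agree on $X$.

\paragraph{Proof of 3.} We need the following fact, which underlies Murre's Picard projector \cite{Murre}.
\begin{itemize}
\item[$(\ddagger)$] For any variety $Y$ there are a curve $C$ and morphisms $h(Y)^\vee\to h(C)^\vee\to h(Y)^\vee$ whose composite is the identity on $\CH^1(Y)_{\mathrm{num}}$.
\end{itemize}
Indeed, take for $C$ the disjoint union of smooth one-dimensional linear sections of the positive-dimensional components of $Y$. The restriction $\Pic^0_Y\to\Pic^0_C$ has finite kernel, so it has a left inverse up to isogeny. This left inverse is induced by a $\Q$-divisor on $C\times Y$.

In point 3 we have $l=b-1$ and $a<l$. The elements of $\CH_l(M)$ are numerically trivial, so they lie in $\CH^1(Z)_{\mathrm{num}}$. By $(\ddagger)$, some endomorphism of $M$ which factors through $h(C)^\vee(b)=h(C)(l)$ is the identity on $\CH_l(M)$. If this group were non-zero, $(\dagger)$ would make $M$ $l$-effective, contradicting $a<l$.

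\paragraph{Proof of 6.} The group $\CH_l(X)_{\mathrm{inc}}$ and the Abel--Jacobi kernel are stable under correspondences, so we may work one block at a time.

A block of type $(2l+1,l)$ is a direct summand of $h(C)(l)=h(C)^\vee(l+1)$ for some curve $C$. It therefore carries no non-zero $l$-cycle incidence equivalent to zero. By Abel's theorem, the Abel--Jacobi map is injective on its algebraically trivial $l$-cycles.

Now let $M$ be a block of another type and let $\alpha\in\CH_l(M)$ be algebraically trivial. Write $\alpha=v\beta$, with $v:h_1(C)(l)\to M$ for some curve $C$. The homological motive of $M$ is not a direct summand of that of $h_1(C)(l)$. Otherwise $l\le a\le b\le l+1$, and $a\neq b$ because $M$ would have homology in odd degree; so $M$ would be of type $(2l+1,l)$.

Suppose that $u\alpha\ne0$ for some $u:M\to h(Y)^\vee(l+1)$. Since $u\alpha$ is algebraically trivial, $(\ddagger)$ allows us to replace the target of $u$ by $h_1(C')(l)$ for some curve $C'$. Morphisms $h_1(C)\to h_1(C')$ are homomorphisms of Jacobians up to isogeny. As $uv\neq0$, Poincar\'e reducibility gives $w:h_1(C')(l)\to h_1(C)(l)$ such that $wuv$ is a non-zero idempotent. Then $vwu$ is not nilpotent, and $(\dagger)$ contradicts the previous paragraph. So $\alpha$ is incidence equivalent to zero.

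If $X$ satisfies $\B$, the homological motive of $M$ is a simple object of $\cB$ which does not occur in $h_1(C)(l)$. Hence $v$ is zero on homology, and the Abel--Jacobi invariant of $\alpha=v\beta$ vanishes.

\paragraph{Proof of 7.} Since $\Pi_{i,j}$ factors through $h(Z)(j)$ for some $Z$ of dimension $n=i-2j$, a variety $W$ of dimension $n$ exists. For the converse, take a block of type $(i,j)$ and let $M$ be its twist by $-j$. Choose $s:M\to h(Z)$ and $r:h(Z)\to M$ with $rs=\id_M$ and $\dim Z=n$. Suppose that $g:h(W)\to M$ is surjective on $\CH_0$, where $W$ is allowed to be empty. We must show that $W$ is non-empty of dimension $\ge n$. We follow the method of \cite{BS}.

All the data are defined over a finitely generated field $k_0$. If $E$ is the function field of a component of $Z$, its algebraic closure is isomorphic to $\C$ over $k_0$. So $g$ is surjective on $\CH_0$ over that closure, and then over $E$ by taking norms. Lift to $W$ the restrictions of $r$ to the generic points of $Z$, and take closures. We get $f:h(Z)\to h(W)$ such that the cycle $s(r-gf)\in\CH_n(Z\times Z)$ is supported on $D\times Z$ for some divisor $D$. This cycle factors through $h(\widetilde D)(1)$, where $\widetilde D$ is a resolution of $D$. Now
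\[
\id_M=gfs+r\circ s(r-gf)\circ s .
\]
The second term is nilpotent by $(\dagger)$, since $M$ is not $1$-effective. So $gfs$ is invertible and $M$ is a direct summand of $h(W)$. Therefore $W$ is non-empty and $n=b(M)\le\dim W$.\qed

\subsection{Proof of Theorem \ref{T3}}

\paragraph{Proof of 1.} If $X$ has niveau projectors, Lemma \ref{maximal} gives $\N\subseteq S$. If $S=\N$, the $\pi_{i,j}$ are niveau projectors by Theorem \ref{T1}.

Assume the stated condition. It is enough to prove $\N^jH_i(X)=S^jH_i(X)$ for $i\le d$ and $j\ge1$, and we do so by descending induction on $j$. Let $(Z,\Gamma)$ be a parametrization, chosen so that $Z$ satisfies $\B_{n-2}$ if we are in the first alternative; here $n=i-2j$. We claim that
\[
E:=\Gamma_*\big(LH_{n+2}(Z)\big)\subseteq\N^{j+1}H_i(X).
\]
In the second alternative this is \eqref{error}. If $n\le1$, then $E=0$. In the remaining cases $Z$ satisfies $\B_{n-2}$, this being automatic for $n=2,3$. So there is $\Lambda:h(Z)(2)\to h(Z)$ which is surjective on $H_{n+2}$, and $E$ is the image in degree $i$ of $\Gamma\circ L\circ\Lambda:h(Z)(j+1)\to h(X)$. The claim follows.

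By Proposition \ref{key} and induction,
\[
\N^jH_i(X)=H_i(M_\Gamma)+S^{j+1}H_i(X)\subseteq S^jH_i(X).
\]
This also shows that $M_\Gamma\to h_{i,j}(X)$ is surjective, hence split. So $\pi_{i,j}$ factors through the given variety $Z$, as it does in \cite{Vial}.

\paragraph{Proof of 2.} Assume that $N=\N$ on $H_i(X)$, and let $K_j\subseteq H^i(X)$ be the annihilator of $N^jH_i(X)$. These are sub-Hodge structures, with $0=K_0\subseteq K_1\subseteq\cdots$ and $K_j=H^i(X)$ for $j>i/2$. We construct, by descending induction on $j$, cycles $\Theta_j\in\CH_i(X\times X)$ such that $q_{\Theta_j}$ comes from a non-degenerate form on $H^i(X)/K_j$. For $j>i/2$ take $\Theta_j=0$.

Suppose that $\Theta_{j+1}$ is constructed. Let $(Z,\Gamma)$ be a parametrization of $\N^jH_i(X)=N^jH_i(X)$, and let $\Theta=\Gamma\circ{}^t\Gamma\in\CH_i(X\times X)$. Then
\[
q_\Theta(\alpha,\beta)=\pm\int_Z\Gamma^*\alpha\cup\Gamma^*\beta,
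\]
and the kernel of $\Gamma^*$ on $H^i(X)$ is $K_j$. By \eqref{error}, $\Gamma^*K_{j+1}$ is a sub-Hodge structure of the primitive cohomology of $Z$. So $q_\Theta$ is non-degenerate on $K_{j+1}/K_j$.

Both $q_\Theta$ and $q_{\Theta_{j+1}}$ are defined on $H^i(X)/K_j$. Take a basis of this space extending a basis of $K_{j+1}/K_j$, and put $e=\dim H^i(X)/K_{j+1}$. The coefficient of $t^e$ in the polynomial $\det(q_\Theta+t\,q_{\Theta_{j+1}})$ is
\[
\det\big(q_\Theta\mid K_{j+1}/K_j\big)\cdot\det\big(q_{\Theta_{j+1}}\mid H^i(X)/K_{j+1}\big)\neq0 .
\]
So $\Theta_j=\Theta+t\,\Theta_{j+1}$ is suitable for all but finitely many $t\in\Q$.

The cycle $\Theta_0$ shows that $h(X)$ is non-degenerate in degree $i$, and Lemma \ref{nondeg} gives $\B_{2d-i}$. If the hypothesis holds for all $i\ge d$, then $X$ satisfies $\B$. The equality $N=\N$ then extends to the degrees $i<d$, and part 1 gives $S=\N$.\qed

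\section{Some applications}

In this section $k=\C$. Varieties dominated by a product of curves satisfy both $\B$ and (nil). So the statements on $S$ below hold unconditionally for them, and in particular for abelian varieties of any dimension.

\subsection{Criteria for small Chow groups}

\begin{proposition}\label{support}
Let $X$ satisfy \textup{(nil)} and let $n,c\ge0$.
\begin{enumerate}
\item The group $\CH_0(X)$ is supported in dimension $n$ if and only if $h_{i,0}(X)=0$ for all $i>n$. If $X$ satisfies $\B$, this means that $H_i(X)=S^1H_i(X)$ for all $i>n$.
\item The groups $\CH_l(X)_{\mathrm{num}}$ vanish for all $l<c$ if and only if $h_{i,j}(X)=0$ whenever $j<c$ and $i>2j$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{T2}.1, $\CH_0(X)$ is the sum of the groups $(\Pi_{i,0})_*\CH_0(X)$. The $i$-th of these lies in the image of an $i$-dimensional cycle on some $Z\times X$, so it is supported in dimension $i$. Conversely, if $\CH_0(X)$ is supported on a closed subset of dimension $\le n$, apply Theorem \ref{T2}.7 to a resolution $W$ of that subset. This proves 1.

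In 2, the ``if'' part follows from points 1, 4 and 5 of Theorem \ref{T2}. If $h_{i,j}(X)\ne0$ and $i>2j$, points 5 and 7 show that $(\Pi_{i,j})_*\CH_j(X)$ is a non-zero group of numerically trivial cycles.
\end{proof}

In particular, by Theorem \ref{T3}.2, if $X$ satisfies (nil) and $N=\N$, then $\CH_0(X)$ is supported in dimension $n$ exactly when $H_i(X)=N^1H_i(X)$ for all $i>n$. No standard conjecture has to be assumed here.

\subsection{Sub-Hodge structures of maximal level}

The level of a non-zero Hodge structure $V$ is the maximum of $|p-q|$ over the non-zero $V^{p,q}$. The Hodge structure $N^jH_i(X)$ has level at most $i-2j$. The next result lets one recognize classes in $S^j$ from Hodge numbers. A related observation, for simple primitive cohomology with a unique polarization, is made in the introduction of \cite{Voisin2}.

\begin{proposition}
Let $X$ satisfy $\B$. Every irreducible sub-Hodge structure $V\subseteq\N^jH_i(X)$ of level $i-2j$ is contained in $S^jH_i(X)$.
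\end{proposition}

\begin{proof}
By Theorem \ref{T1}.2, the image of $V$ in $H_i(X)/S^jH_i(X)$ lies in the image of $N^{j+1}H_i(X)$. It is therefore not isomorphic to $V$. Since $V$ is irreducible, it is zero.
\end{proof}

\section{Niveau projectors and property $\B$ for all varieties}

In this section $k=\C$, and we prove Theorem \ref{T4}. Given $T$ of dimension $m$, the idea is to place $H^{m-1}(T)$ in the middle cohomology of a family of hypersurfaces which satisfy $\B$, inside the first step of the niveau filtration. A projector onto that step, spread out over the family, inverts the Lefschetz operator of $T$.

\subsection{Cycles on hyperplane sections}

Let $P$ be a connected variety of dimension $d+1\ge2$ with a very ample line bundle $L$. Let $\mathcal X\to U\subseteq|L|$ be the family of smooth hyperplane sections $\iota:X_t\hookrightarrow P$. The following lemma is a version of Voisin's spreading argument \cite[\S1]{Voisin2}.

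\begin{lemma}\label{spread}
Let $r\le d$, and suppose that a cycle $z_t\in\CH^r(X_t\times X_t)$ is given for each $t\in U$. Then there are $t,u\in U$ and a non-empty finite family of paths from $t$ to $u$ such that the mean of the parallel transports of $[z_t]$ along these paths is of the form
\[
[\gamma|_{X_u\times X_u}]+a\,[\Delta_{X_u}],\qquad\gamma\in\CH^r(P\times P),\ a\in\Q,
\]
with $a=0$ if $r<d$.
\end{lemma}

\begin{proof}
Put $\mathcal Y=\mathcal X\times_U\mathcal X$. The finite fibre powers over $U$ of the Hilbert scheme of $\mathcal Y/U$ have countably many irreducible components altogether, each projective over $U$. Choose $t$ outside the images of those which do not dominate $U$. Write $z_t=\sum n_s[W_s]$. The tuple $(W_s)$ is a point of a component $V$ which surjects onto $U$, and $V$ carries flat families $\mathcal W_s$. The classes of the cycles $z_v=\sum n_s[\mathcal W_{s,v}]$ are locally constant in $v\in V$. As $V$ is connected, each of them is a parallel transport of $[z_t]$.

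Choose an integral closed subscheme $V'\subseteq V$ which is generically finite over $U$, of degree $\delta>0$. Push $\frac1\delta\sum n_s[\mathcal W_s|_{V'}]$ forward to a cycle $\mathcal Z\in\CH^r(\mathcal Y)$. For general $u$, the restriction $\mathcal Z_u$ is the mean of the $z_v$ over the $\delta$ points $v\in V'$ above $u$.

The complement of the relative diagonal in $\mathcal Y$ is open in
\[
\{(x,y,H)\in P\times P\times|L|\ :\ x\ne y,\ x,y\in H\}.
\]
This is a projective bundle over $P\times P\smallsetminus\Delta_P$, whose tautological class $h$ is pulled back from $|L|$. By the projective bundle formula, there are $\gamma_e\in\CH^{r-e}(P\times P)$ such that $\mathcal Z-\sum_eh^e\cdot\gamma_e|_{\mathcal Y}$ is supported on the relative diagonal. The latter is irreducible of codimension $d$. Now restrict to the fibre over $u$, on which $h$ vanishes.
\end{proof}

\begin{proposition}\label{ascent}
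\begin{enumerate}
\item Let $l<d$. If all the $X_t$ satisfy $\B_l$, then so does $P$.
\item Suppose that, for every $t$, some cycle in $\CH^d(X_t\times X_t)$ acts on $H^d(X_t)$ as a projector which is not the identity and whose image contains $\iota^*H^d(P)$. Then $P$ satisfies $\B_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parallel transport commutes with $L$ and with $\iota^*$. The cycle $\gamma|_{X_u\times X_u}$ acts as $\iota^*\gamma_*\iota_*$. Also $\iota_*\iota^*=L$, and $\iota^*$ is injective in degrees $\le d$.

For 1, choose $z_t\in\CH^l(X_t\times X_t)$ with $(z_t)_*L^{d-l}=\id$ on $H^l(X_t)$. This identity is preserved by transport and by taking means. Lemma \ref{spread} gives $\gamma$ with $\iota^*\gamma_*\iota_*L^{d-l}\iota^*=\iota^*$ on $H^l(P)$. Hence $\gamma_*L^{d+1-l}=\id$ on $H^l(P)$.

For 2, apply Lemma \ref{spread} to the given cycles. Put $H=H^d(X_u)$ and $F=\iota^*H^d(P)$. The mean acts on $H$ as
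\[
p=\iota^*\gamma_*\iota_*+a\cdot\id .
\]
It is the identity on $F$. Its trace is the rank of the projector at $t$, so it is less than $\dim H$. As $p$ acts on $H/F$ by the scalar $a$, this trace equals $\dim F+a\dim(H/F)$. Therefore $a\neq1$. The equality $p\,\iota^*=\iota^*$ now gives $\gamma_*L=(1-a)\,\id$ on $H^d(P)$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Clearly (b) implies (b$'$). By Theorem \ref{T3}, (c) implies (c$'$).

\paragraph{(a) implies (b) and (c).} Let $X$ satisfy $\B$. It suffices to consider $i\le d$ and $j\ge1$.

Suppose that $d\le m+3$, and let $(Z,\Gamma)$ be a parametrization of $\N^jH_i(X)$. Then $n=\dim Z\le m+1$, so a smooth hyperplane section $T$ of $Z$ satisfies $\B$. The space $\Gamma_*(LH_{n+2}(Z))$ lies in the homology of the image of $h(T)(j)\to h_i(X)$. This is a morphism of $\cB$, so its image is a $j$-effective direct summand of $h_i(X)$. Lemma \ref{maximal} and Proposition \ref{key} give $\N^j=S^j$, whence (b).

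Suppose that $d\le m+1$. By Lemma \ref{factor}, $N^jH_i(X)$ is spanned by images of morphisms $h(Y)\to h_i(X)$ with $\dim Y=i-j\le m$. These are morphisms of $\cB$, and their images are $(i-j)$-coeffective. Lemma \ref{maximal} gives $N^j\subseteq S^j$, whence (c). This implication is also part of \cite[Proposition 1.1]{Vial}.

\medskip
It remains to show that each of (b$'$) and (c$'$) implies (a). We argue by induction on $m$. Statement (a) is true for $m=2$, so we may assume that $m\ge3$ and that $\B$ holds in dimension $\le m-1$. Let $T$ be a connected variety of dimension $m$.

\paragraph{The ambient variety.} The variety $T$ is birational to a hypersurface of $\PP^{m+1}$, possibly singular. Embedded resolution gives a smooth divisor $T_0\subset Q_0$, birational to $T$, where $Q_0$ is obtained from $\PP^{m+1}$ by successively blowing up smooth centres of dimension $\le m-1$. By the blow-up formula, $h(Q_0)$ belongs to $\cB$ and is the sum of $\one$ and of a $1$-effective motive. Therefore
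\begin{equation}\label{Q}
H_{m+1}(Q_0)=\N^1H_{m+1}(Q_0),\qquad H_{m+1+e}(Q_0)=\N^eH_{m+1+e}(Q_0)\quad(e\ge1).
\end{equation}
The hyperplane sections of $T_0$ satisfy $\B$. So $T_0$ satisfies $\B_l$ for $l\le m-2$, by Proposition \ref{ascent}.1.

Given a smooth divisor $T_c\subset Q_c$, let $T_{c+1}$ be the blow-up of $Q_c\times\PP^1$ along $T_c\times\{0\}$. The centre is the transverse intersection of two divisors. Hence $T_{c+1}$ is a smooth divisor in the projectivization $Q_{c+1}$ of a rank two vector bundle on $Q_c\times\PP^1$. We have $\dim T_c=m+2c$ and $h(T_{c+1})=h(Q_c\times\PP^1)\oplus h(T_c)(1)$. It follows that
\begin{equation}\label{Tc}
h(T_c)=h(T_0)(c)\oplus R_c,
\end{equation}
where $R_c$ is a direct sum of motives $h(Q_0)(b)$ with $b\ge0$.

Take $c=2$ if we are assuming (b$'$), and $c=1$ if we are assuming (c$'$). Put $P=T_c$ and $d=m+2c-1$, so that $d=m+3$ in the first case and $d=m+1$ in the second. Choose $L$ on $P$ so ample that its smooth members $X$ have $H^{d,0}(X)\neq0$. Then
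\begin{equation}\label{proper}
\N^1H_d(X)\subseteq N^1H_d(X)\neq H_d(X).
\end{equation}

\paragraph{The hyperplane sections satisfy $\B$.} By Lemma \ref{nondeg}, $h(T_0)$ is non-degenerate in degrees $\ge m+2$, and $R_c$ is non-degenerate in all degrees. By \eqref{Tc}, $h(P)$ is non-degenerate in degrees $\ge m+2c+2=d+3$. In other words, $P$ satisfies $\B_l$ for $l\le d-1$.

By the weak Lefschetz theorem, $\iota^*:h(P)(-1)\to h(X)$ is bijective on $H_i$ for $i\ge d+1$. So $h(X)$ is non-degenerate in all these degrees, and $X$ satisfies $\B$.

\paragraph{The niveau of the ambient classes.} We claim that
\[
H_{d+2}(P)=\N^cH_{d+2}(P)=N^{c+1}H_{d+2}(P).
\]
We check this on the summands in \eqref{Tc}. The motive $h(T_0)(c)$ is $c$-effective and $(m+c)$-coeffective, and $m+c=(d+2)-(c+1)$, so the claim holds for it. Next,
\[
H_{d+2}\big(h(Q_0)(b)\big)=H_{m+1+2(c-b)}(Q_0),
\]
and we show that this group lies in $\N^{c+1}$. If $b>c$, the motive is $(c+1)$-effective. If $b=c$, use the first equality in \eqref{Q}. If $b<c$, the second equality in \eqref{Q} places the group in $\N^{b+2(c-b)}\subseteq\N^{c+1}$. The claim follows.

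Applying $\iota^*$, we find that $\iota^*H^d(P)=\iota^*H_{d+2}(P)$ is contained in $\N^{c-1}H_d(X)\cap N^cH_d(X)$. So it lies in $\N^1H_d(X)$ if $c=2$, and in $N^1H_d(X)$ if $c=1$.

\paragraph{Conclusion.} Our hypothesis (b$'$) or (c$'$) applies to every smooth $X\in|L|$. By the previous paragraph and \eqref{proper}, it provides the projectors required in Proposition \ref{ascent}.2. So $P$ satisfies $\B_d$, and therefore $\B$. By \eqref{Tc}, $h(T_0)\in\cB$.

Finally, there is a birational morphism $T'\to T$, where $T'$ is obtained from $T_0$ by successively blowing up smooth centres of dimension $\le m-2$. Then $h(T')\in\cB$, and $h(T)$ is a direct summand of $h(T')$. Hence $T$ satisfies $\B$.\qed

\end{document}
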